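\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf e}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\pf}[1]{\medskip\noindent{\em Proof#1}: }

\begin{document}

\title{Total non-negativity of two-sided change-of-basis matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a non-decreasing sequence $(a_1,a_2,\ldots)$, Galvin and Pacurar determined when the matrix expressing the polynomials $(x-e_1)\cdots(x-e_m)$ in terms of the polynomials $(x-a_1)\cdots(x-a_k)$ is totally non-negative, and showed that any failure is visible in a single entry. Galvin and Zhang extended the characterization to arbitrary sequences. We go further in two ways.

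First, we pass to two-sided bases, whose members have the form $(x-a_1)\cdots(x-a_k)(x-b_1)\cdots(x-b_{n-k})$. We characterize total non-negativity of the matrix relating any two such bases, with no assumption on the order of the four sequences involved. As a corollary we find all positive real bases for which Holte's carries matrix is totally non-negative.

Second, we find the optimal form of the statement about entries. In the original setting, as $(e_1,e_2,\ldots)$ varies, the order of a smallest negative minor takes exactly the values $1,\ldots,d+1$, where $d$ is the greatest number of larger terms preceding a term of $(a_1,a_2,\ldots)$.
\end{abstract}

\section{Introduction}

A real matrix is {\em totally non-negative} if it has no negative minor, and {\em totally non-negative of order $r$} if it has no negative minor of order at most $r$. A minor is {\em solid} if it is formed from consecutive rows and consecutive columns. For background see \cite{FallatJohnson, Pinkus}.

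For a real sequence $\bu=(u_1,u_2,\ldots)$ write $P^{\bu}_m=(x-u_1)\cdots(x-u_m)$, with $P^{\bu}_0=1$. Two sequences $\ba$ and $\be$ of the same length $n\leq\infty$ determine a lower triangular matrix $S^{\ba,\be}$, with rows and columns indexed from $0$, through
\begin{equation} \label{def-S}
P^{\be}_m=\sum_{k=0}^m S^{\ba,\be}(m,k)P^{\ba}_k.
\end{equation}
Binomial coefficients, Stirling numbers, Lah numbers and rook numbers of Ferrers boards all arise in this way. Galvin and Pacurar \cite{GalvinPacurar} proved two things for non-decreasing $\ba$:
\begin{itemize}
\item $S^{\ba,\be}$ is totally non-negative exactly when $\be$ has {\em restricted growth} relative to $\ba$, meaning that $e_i\leq a_{c(i)}$ for all $i$, where $c(1)=1$ and $c(i+1)$ is $c(i)+1$ if $e_i=a_{c(i)}$ and $c(i)$ otherwise; and
\item if $S^{\ba,\be}$ is not totally non-negative then it has a negative entry.
\end{itemize}
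They asked for a characterization valid for all $\ba$. Galvin and Zhang \cite{GalvinZhang} supplied one, in the form of a test that runs in time $O(n^2)$ and yields either a planar network with non-negative weights or an explicit negative minor.

In this note we extend the characterization to a larger family of matrices, and we determine the optimal form of the second statement for every $\ba$. We begin with the larger family. For sequences $\bu,\bv$ of finite length $n$ put
$$
\Phi^{\bu,\bv}_m=P^{\bu}_mP^{\bv}_{n-m}\qquad(0\leq m\leq n).
$$
Say that $(\bu,\bv)$ is {\em regular} if $u_i\neq v_l$ whenever $i+l\leq n+1$. This is exactly the condition for the $\Phi^{\bu,\bv}_m$ to be a basis of the polynomials of degree at most $n$ (Lemma \ref{lem-basis}). For regular pairs $(\ba,\bb)$ and $(\be,\bff)$, define the matrix $M=M^{\ba,\bb}_{\be,\bff}$ by
\begin{equation} \label{def-M}
\Phi^{\be,\bff}_m=\sum_{k=0}^n M(m,k)\Phi^{\ba,\bb}_k\qquad(0\leq m\leq n).
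\end{equation}
It is in general not triangular. Up to positive scalings of rows and columns,
\begin{itemize}
\item taking $\bb=\bff$ constant yields every finite matrix $S^{\ba,\be}$ (Lemma \ref{lem-scale});
\item taking $a_i=-b_i=i$ and $e_i=-f_i=i/\beta$ yields the transition matrix of the carries process in base $\beta$; and
\item taking $a_i=i-1$, $b_i=-i$, $e_i=0$ and $f_i=-1$ yields the matrix that describes the effect of barycentric subdivision on $h$-vectors.
\end{itemize}

Our criterion is phrased in terms of the following notion.

\begin{defn} \label{def-exposed}
Let $\be$ and $\ba$ have the same length $n\leq\infty$. The {\em height} of a pair of indices $(i,j)$, $i,j\geq 1$, is the degree of the least common multiple of $P^{\be}_i$ and $P^{\ba}_j$. The pair is {\em exposed} for $(\be,\ba)$ if its height is at most $n+1$ and the rational function $P^{\be}_i/P^{\ba}_j$, in lowest terms, has a zero at $e_i$ and a pole at $a_j$.
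\end{defn}

If $(i,j)$ is exposed then $e_i\neq a_j$ and the height is at least $2$. If no term of $\be$ equals a term of $\ba$, then the height is $i+j$ and the exposed pairs are those with $i+j\leq n+1$.

\begin{thm} \label{thm-main}
Let $(\ba,\bb)$ and $(\be,\bff)$ be regular pairs of real sequences of length $n$. The matrix $M^{\ba,\bb}_{\be,\bff}$ is totally non-negative if and only if both of the following hold:
\begin{enumerate}
\item \label{cond1} whenever $(i,j)$ is exposed for $(\be,\ba)$, with height $h$, the number $e_i$ lies strictly between $a_j$ and $f_{n+2-h}$;
\item \label{cond2} whenever $(i,j)$ is exposed for $(\bff,\bb)$, with height $h$, the number $f_i$ lies strictly between $b_j$ and $a_{n+2-h}$.
\end{enumerate}
In that case it is a product of $n(n+1)$ non-negative bidiagonal matrices.
\end{thm}

Here ``between'' allows either orientation, and both can occur in one matrix. For example, $\ba=(0,-3)$, $\be=(-1,1)$ and $\bb=\bff=(2,-2)$ give the totally non-negative matrix with rows $(1,0,0)$, $(\frac12,\frac12,0)$ and $(\frac14,\frac9{20},\frac3{10})$. The orientation is forced when the four sequences are {\em separated}, by which we mean that every term of $\bb$ and $\bff$ is smaller than every term of $\ba$ and $\be$.

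\begin{cor} \label{cor-S}
\mbox{}
\begin{enumerate}
\item \label{corS1} For arbitrary $\ba$ and $\be$, finite or infinite, $S^{\ba,\be}$ is totally non-negative if and only if $e_i<a_j$ for every pair $(i,j)$ exposed for $(\be,\ba)$.
\item \label{corS2} For separated sequences, $M^{\ba,\bb}_{\be,\bff}$ is totally non-negative if and only if both $S^{\ba,\be}$ and $S^{-\bb,-\bff}$ are.
\end{enumerate}
\end{cor}

Item \ref{corS1} is the case settled by Galvin and Zhang, with the criterion written in closed form.

Our second theorem says how large a minor one must inspect in order to detect a failure. Put
$$
d(\ba)=\sup_j\,\#\{j'<j: a_{j'}>a_j\},
$$
so that $d(\ba)=0$ exactly when $\ba$ is non-decreasing.

\begin{thm} \label{thm-order}
Let $\ba$ be any non-empty real sequence, finite or infinite.
\begin{enumerate}
\item \label{ord1} If $S^{\ba,\be}$ is not totally non-negative, then it has a negative solid minor of order at most $d(\ba)+1$.
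\item \label{ord2} For every integer $\rho$ with $1\leq\rho\leq d(\ba)+1$ there is a sequence $\be$ such that the smallest order of a negative minor of $S^{\ba,\be}$ is exactly $\rho$.
\item \label{ord3} If $\ba,\bb,\be,\bff$ are finite and separated and $M^{\ba,\bb}_{\be,\bff}$ is not totally non-negative, then it has a negative solid minor of order at most $\max\{d(\ba),d(-\bb)\}+1$.
\end{enumerate}
\end{thm}

Thus minors of order at most $r$ decide the total non-negativity of $S^{\ba,\be}$ for all $\be$ if and only if $r>d(\ba)$. The case $r=1$ gives the second statement of Galvin and Pacurar together with its converse. Explicit negative minors were already found in \cite{GalvinZhang}; the point of Theorem \ref{thm-order} is the exact answer for each individual $\ba$. Unlike total non-negativity itself, total non-negativity of a given order is not determined by the relative order of the terms. For instance, if $\ba=(a_1,0)$ with $a_1>1$ and $\be=(1,1)$, then the entries of $S^{\ba,\be}$ are non-negative just when $a_1\geq 2$.

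To prove Theorem \ref{thm-main} we show that the triangular factors of $M$ belong to the same family as $M$, and that a step of Neville elimination keeps them in the family, even when terms coincide. The normalization to monic polynomials turns the sign conditions into betweenness conditions. This is done in Section \ref{sec-main}. Theorem \ref{thm-order} is proved in Section \ref{sec-order}, by recognizing certain solid minors as resultants. Two applications come first, in Section \ref{sec-app}.

\medskip

The bases $\Phi^{\bu,\bv}_m$ are familiar in spline theory as P\'olya bases; see \cite{Goldman}. When $\cdots\leq b_2\leq b_1<a_1\leq a_2\leq\cdots$ are knots, and $\bff,\be$ come in the same way from a refinement of these knots, $M$ is a block of a knot insertion matrix. Its total non-negativity is then classical \cite{Jia, deBoorDeVore}, and our elimination step is an algebraic form of knot insertion. Neville elimination as a test for total non-negativity is due to Gasca and Pe\~na \cite{GascaPena}. It has been applied to particular members of our family in \cite{MainarPenaRubio} and \cite{LiuMao}. We are not aware of an earlier necessary and sufficient condition for four arbitrary sequences.

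We do not settle Brenti's conjecture \cite[Conjecture 6.10]{Brenti}, recalled in \cite{GalvinPacurar}, that the triangle of Eulerian numbers is totally non-negative. Each row of that triangle is a row of one of the matrices in Corollary \ref{cor-bary} below, but different rows require different values of $n$. Mao \cite{Mao} has proved the conjecture for minors of order at most $3$.

\section{Carries and subdivisions} \label{sec-app}

For real $\beta>0$ and $n\geq1$ define the matrix $C_{n,\beta}$, indexed by $\{0,\ldots,n\}$, by
$$
C_{n,\beta}(m,k)=\beta^{-n-1}\sum_{l=0}^k(-1)^l\binom{n+2}{l}\binom{(k+1-l)\beta+n-m}{n+1},
$$
where a binomial coefficient is read as a polynomial in its upper argument. When $\beta\geq2$ is an integer this is Holte's ``amazing matrix'' \cite{Holte}, the transition matrix of the carries that occur when $n+1$ random numbers are added in base $\beta$. Diaconis and Fulman \cite{DiaconisFulman} conjectured that it is then totally non-negative, and Mao and Wang \cite{MaoWang} proved this. We can treat all real $\beta>0$.

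\begin{cor} \label{cor-carries}
The following are equivalent: $C_{n,\beta}$ is totally non-negative; all entries of $C_{n,\beta}$ are non-negative; $\beta\in\{1,\ldots,n-1\}\cup[n,\infty)$.
\end{cor}

\pf{}
Take $a_i=-b_i=i$ and $e_i=-f_i=i/\beta$, and let $M=M^{\ba,\bb}_{\be,\bff}$. Multiplying (\ref{def-M}) by $\beta^{n+1}x/(n+1)!$ gives
$$
\binom{\beta x+n-m}{n+1}=\beta^{n+1}\sum_{k=0}^nM(m,k)\binom{x+n-k}{n+1}.
$$
Multiply by $z^{x-1}$ and sum over integers $x\geq1$. Since $\sum_{x\geq1}\binom{x+n-k}{n+1}z^{x-1}=z^k/(1-z)^{n+2}$, we find that $M=C_{n,\beta}$.

The sequences are separated and $d(\ba)=d(-\bb)=0$, so the first two statements are equivalent by item \ref{ord3} of Theorem \ref{thm-order}. By Corollary \ref{cor-S} they hold exactly when $S^{\ba,\be}$ is totally non-negative, that is, when $\be$ has restricted growth relative to $\ba$. If $\beta$ is an integer then $c(i)=\lceil i/\beta\rceil$ and this is always so. Otherwise no $e_i$ equals $a_1=1$, and the condition is $n/\beta\leq1$.
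\qed

\medskip

For the second application, fix $n\geq1$ and distinct reals $\alpha,\gamma$, and define $H_{\alpha,\gamma}$ by
$$
(x+\alpha)^m(x+\gamma)^{n-m}=\sum_{k=0}^nH_{\alpha,\gamma}(m,k)\binom{x+n-k}{n}\qquad(0\leq m\leq n).
$$
The top row of $H_{0,1}$ consists of Eulerian numbers, and the transpose of $H_{0,1}$ takes the $h$-vector of an $(n-1)$-dimensional simplicial complex to that of its barycentric subdivision \cite{BrentiWelker}. Its total non-negativity was conjectured by Mu and Welker, and proved by Mu, Wang and Zhu and by Liu and Mao; see \cite{LiuMao}.

\begin{cor} \label{cor-bary}
The matrix $H_{\alpha,\gamma}$ is totally non-negative if and only if $0\leq\alpha<\gamma\leq1$.
\end{cor}

\pf{}
We have $H_{\alpha,\gamma}=n!\,M^{\ba,\bb}_{\be,\bff}$ with $a_i=i-1$, $b_i=-i$, $e_i=-\alpha$ and $f_i=-\gamma$. Suppose that it is totally non-negative. If $\gamma\neq1$ then $(n,1)$ is exposed for $(\bff,\bb)$ with height $n+1$, so $-\gamma$ lies strictly between $-1$ and $0$. Hence $0<\gamma\leq1$. If $\alpha\neq0$ then $(1,1)$ is exposed for $(\be,\ba)$, so $-\alpha$ lies strictly between $0$ and $-\gamma$. Hence $0\leq\alpha<\gamma$. Conversely, these inequalities give $b_j\leq-\gamma<-\alpha\leq a_l$ for all $j,l$, and both conditions of Theorem \ref{thm-main} follow.
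\qed

\section{Proof of Theorem \ref{thm-main}} \label{sec-main}

We freely use the facts that a non-negative bidiagonal matrix is totally non-negative, and that total non-negativity of order $r$ is preserved by products (the Cauchy--Binet formula). We also need two classical results, both of which can be found in \cite{FallatJohnson, Pinkus}.

\begin{lemma} \label{lem-cryer}
(Cryer \cite{Cryer}) A non-singular totally non-negative matrix can be written as $LU$, with $L$ lower triangular, $U$ upper triangular, and both totally non-negative.
\end{lemma}

\begin{lemma} \label{lem-whitney}
(Whitney \cite{Whitney}) Suppose that a totally non-negative matrix has initial column $(c_0,\ldots,c_t,0,\ldots,0)$, where $t\geq1$ and $c_{t-1},c_t>0$. Then subtracting $c_t/c_{t-1}$ times row $t-1$ from row $t$ leaves a totally non-negative matrix.
\end{lemma}

The next lemma is also well known.

\begin{lemma} \label{lem-basis}
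The polynomials $\Phi^{\bu,\bv}_0,\ldots,\Phi^{\bu,\bv}_n$ are a basis of the polynomials of degree at most $n$ if and only if $(\bu,\bv)$ is regular.
\end{lemma}

\pf{}
If $u_i=v_l$ with $i+l\leq n+1$, then each $m$ satisfies $m\geq i$ or $n-m\geq l$, so all the polynomials vanish at $u_i$. If the pair is regular and $n\geq 1$, then $\Phi^{\bu,\bv}_0$ is the only one that does not vanish at $u_1$. The others are $x-u_1$ times the polynomials of the regular pair $((u_2,\ldots,u_n),(v_1,\ldots,v_{n-1}))$, and so are independent by induction.
\qed

\medskip

Since all the polynomials in (\ref{def-M}) are monic of degree $n$, every row of $M^{\ba,\bb}_{\be,\bff}$ sums to $1$.

We now set up an induction. Given $\ba,\be,\bff$ of length $n\geq1$, let $s$ be the least index with $e_s=a_1$, or $s=n+1$ if there is none. Define sequences of length $n-1$ as follows: $\ba'$ is $\ba$ without its first term, $\bff'$ is $\bff$ without its last term, and $\be'$ is $\be$ without the term in position $\min\{s,n\}$.

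\begin{lemma} \label{lem-reduce}
Condition \ref{cond1} of Theorem \ref{thm-main} holds for $\ba,\be,\bff$ if and only if it holds for $\ba',\be',\bff'$ and
\begin{equation} \label{first-col}
\mbox{$e_m$ lies strictly between $a_1$ and $f_{n+1-m}$ for $1\leq m<s$.}
\end{equation}
\end{lemma}

\pf{}
The pair $(m,1)$ is exposed for $(\be,\ba)$ exactly when $m<s$, and its height is then $m+1$. These pairs contribute (\ref{first-col}). Now consider $(i,j)$ with $j\geq2$, so that $P^{\ba}_j=(x-a_1)P^{\ba'}_{j-1}$ and $a_j=a'_{j-1}$.
\begin{itemize}
\item If $i>s$ then $P^{\be}_i=(x-a_1)P^{\be'}_{i-1}$ and $e_i=e'_{i-1}$. So $(i,j)$ and the pair $(i-1,j-1)$ for $(\be',\ba')$ give the same rational function, and the height of the latter is smaller by one.
\item If $i=s$ then $e_i=a_1$ is a simple root of $P^{\be}_i$ and a root of $P^{\ba}_j$, so $(i,j)$ is not exposed.
\item If $i<s$ then $a_1$ is not a root of $P^{\be}_i$. Removing the factor $x-a_1$ from $P^{\ba}_j$ therefore lowers the degree of the least common multiple by one. It does not affect whether $e_i$ is a zero, nor whether $a_j$ is a pole (if $a_j=a_1$ it is a pole both before and after). For $i<n$ we have $P^{\be}_i=P^{\be'}_i$, and the result is the pair $(i,j-1)$ for $(\be',\ba')$. For $i=n$ we see that if $a_j$ is a pole then the height of $(i,j)$ is at least $n+2$, so $(i,j)$ is not exposed.
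\end{itemize}
Hence the exposed pairs for $(\be,\ba)$ with $j\geq2$ correspond bijectively to the exposed pairs for $(\be',\ba')$. The correspondence preserves the values $e_i$ and $a_j$ and lowers the height $h$ by one. As $f'_{(n-1)+2-(h-1)}=f_{n+2-h}$, corresponding pairs impose the same requirement.
\qed

\medskip

The main step is the case $\bb=\bff$.

\begin{lemma} \label{lem-triangular}
Let $(\be,\bff)$ be regular and let $\ba$ be arbitrary, all of length $n$. Condition \ref{cond1} of Theorem \ref{thm-main} holds if and only if $(\ba,\bff)$ is regular and $L=M^{\ba,\bff}_{\be,\bff}$ is totally non-negative. In that case $L$ is a product of $n(n+1)/2$ non-negative bidiagonal matrices.
\end{lemma}

\pf{}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$. Since $e'_i\in\{e_i,e_{i+1}\}$, the pair $(\be',\bff')$ is regular. Note also that $(\ba,\bff)$ is regular if and only if $(\ba',\bff')$ is regular and $a_1$ is not a term of $\bff$.

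Suppose for the moment that $(\ba,\bff)$ is regular, and let $L'=M^{\ba',\bff'}_{\be',\bff'}$. For $1\leq m\leq n$ put
$$
\mu_m=\frac{a_1-e_m}{a_1-f_{n+1-m}}\quad\mbox{if $m<s$},\qquad\quad \mu_m=0\quad\mbox{if $m\geq s$}.
$$
We claim that
\begin{equation} \label{step}
\Phi^{\be,\bff}_m=\mu_m\Phi^{\be,\bff}_{m-1}+(1-\mu_m)(x-a_1)\Phi^{\be',\bff'}_{m-1}.
\end{equation}
For $m\geq s$ this follows from $P^{\be}_m=(x-a_1)P^{\be'}_{m-1}$. For $m<s$ we have $P^{\be'}_{m-1}=P^{\be}_{m-1}$, and (\ref{step}) is obtained on multiplying
$$
x-e_m=\mu_m(x-f_{n+1-m})+(1-\mu_m)(x-a_1)
$$
by $P^{\be}_{m-1}P^{\bff}_{n-m}$. Now $\Phi^{\be,\bff}_0=\Phi^{\ba,\bff}_0$, and $(x-a_1)\Phi^{\ba',\bff'}_{k-1}=\Phi^{\ba,\bff}_k$ for $k\geq1$. So, writing $L_m$ for row $m$ of $L$, we get
\begin{equation} \label{rows}
L_0=(1,0,\ldots,0),\qquad L_m=\mu_mL_{m-1}+(1-\mu_m)\,(0,L'_{m-1})\quad(1\leq m\leq n).
\end{equation}
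Equivalently,
\begin{equation} \label{factor}
L=B_n\cdots B_1\begin{pmatrix}1&0\\0&L'\end{pmatrix},
\end{equation}
where $B_m$ agrees with the identity matrix except in row $m$, which has $\mu_m$ in column $m-1$ and $1-\mu_m$ in column $m$. Observe that (\ref{first-col}) says precisely that $0<\mu_m<1$ for $m<s$.

Assume now that condition \ref{cond1} holds. By Lemma \ref{lem-reduce} and induction, $(\ba',\bff')$ is regular and $L'$ is a product of $n(n-1)/2$ non-negative bidiagonal matrices. Moreover $a_1\neq f_{n+1-m}$ for every $m$. For $m<s$ this follows from (\ref{first-col}), and for $m\geq s$ it follows from $a_1=e_s$ and the regularity of $(\be,\bff)$. So $(\ba,\bff)$ is regular, each $B_m$ is non-negative, and (\ref{factor}) gives the required factorization.

Conversely, assume that $(\ba,\bff)$ is regular and $L$ is totally non-negative. By (\ref{rows}) we have $L(m,0)=\mu_1\cdots\mu_m$. For $m<s$ the number $\mu_m$ is non-zero, so it must be positive. Applying Lemma \ref{lem-whitney} with $t=s-1,s-2,\ldots,1$ in turn shows that the matrix with rows $L_0$ and
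$$
L_m-\mu_mL_{m-1}=(1-\mu_m)\,(0,L'_{m-1})\qquad(1\leq m\leq n)
$$
is totally non-negative. Row $m\geq1$ of this matrix sums to $1-\mu_m$, so $\mu_m\leq1$. We cannot have $\mu_m=1$, because $e_m\neq f_{n+1-m}$. Therefore (\ref{first-col}) holds and $L'$ is totally non-negative. Condition \ref{cond1} follows by induction and Lemma \ref{lem-reduce}.
\qed

\pf{ (of Theorem \ref{thm-main})}
Whenever $(\ba,\bff)$ is regular we have
\begin{equation} \label{LU}
M^{\ba,\bb}_{\be,\bff}=M^{\ba,\bff}_{\be,\bff}\,M^{\ba,\bb}_{\ba,\bff}.
\end{equation}
Because $\Phi^{\bu,\bv}_m=\Phi^{\bv,\bu}_{n-m}$, reversing the order of both the rows and the columns of the second factor gives $M^{\bb,\ba}_{\bff,\ba}$, and this operation preserves total non-negativity. We apply Lemma \ref{lem-triangular} with $\bb,\bff,\ba$ in the roles of $\ba,\be,\bff$. It shows that, when $(\ba,\bff)$ is regular, the second factor is totally non-negative if and only if condition \ref{cond2} holds, and that it is then a product of $n(n+1)/2$ non-negative bidiagonal matrices.

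If conditions \ref{cond1} and \ref{cond2} hold, then $(\ba,\bff)$ is regular by Lemma \ref{lem-triangular}, and both factors in (\ref{LU}) are such products. This proves sufficiency and the last sentence of the theorem.

For necessity, suppose that $M^{\ba,\bb}_{\be,\bff}$ is totally non-negative, and write it as $LU$ using Lemma \ref{lem-cryer}. The row sums of $U$ are positive, so after moving a positive diagonal matrix from $U$ to $L$ we may assume that they all equal $1$. The polynomials
$$
\chi_m=\sum_{k\geq m}U(m,k)\Phi^{\ba,\bb}_k=\sum_{k\leq m}L^{-1}(m,k)\Phi^{\be,\bff}_k\qquad(0\leq m\leq n)
$$
then form a basis, and each is monic of degree $n$. The first expression shows that $P^{\ba}_m$ divides $\chi_m$, and the second that $P^{\bff}_{n-m}$ does. If $a_j=f_l$ with $j+l\leq n+1$, then every $\chi_m$ vanishes at $a_j$, which is impossible for a basis. So $(\ba,\bff)$ is regular. In particular $P^{\ba}_m$ and $P^{\bff}_{n-m}$ are coprime, which forces $\chi_m=\Phi^{\ba,\bff}_m$. Hence $L$ and $U$ are the two factors in (\ref{LU}). As both are totally non-negative, conditions \ref{cond1} and \ref{cond2} hold.
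\qed

\medskip

To pass to the matrices $S^{\ba,\be}$ we send a point to infinity.

\begin{lemma} \label{lem-scale}
Let $\ba$ and $\be$ be finite, let $c$ be smaller than all their terms, and put $\bc=(c,\ldots,c)$. Let $\tilde\ba,\tilde\be$ be obtained by applying the increasing bijection $u\mapsto\tilde u=1/(c-u)$ from $(c,\infty)$ to $(-\infty,0)$ to each term. Then $M^{\ba,\bc}_{\be,\bc}$ is obtained from $S^{\tilde\ba,\tilde\be}$ by multiplying rows and columns by positive numbers.
\end{lemma}

\pf{}
With $y=1/(c-x)$ we have $(x-u)/(x-c)=(u-c)(y-\tilde u)$. So $\Phi^{\be,\bc}_m(x)/(x-c)^n$ is a positive multiple of $P^{\tilde\be}_m(y)$, and likewise for $\ba$. Now compare (\ref{def-S}) with (\ref{def-M}).
\qed

\pf{ (of Corollary \ref{cor-S})}
For separated sequences, condition \ref{cond1} says that $e_i<a_j$ for all pairs exposed for $(\be,\ba)$, and condition \ref{cond2} says that $-f_i<-b_j$ for all pairs exposed for $(-\bff,-\bb)$. So item \ref{corS2} follows from item \ref{corS1}.

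In the setting of Lemma \ref{lem-scale} the sequences are separated, and no pair is exposed for $(\bc,\bc)$. An increasing map preserves exposed pairs and inequalities between terms, so item \ref{corS1} holds for $\tilde\ba,\tilde\be$. This covers all finite sequences, since adding the same constant to all terms of $\ba$ and $\be$ does not change $S^{\ba,\be}$. For infinite sequences, each minor lies in the matrix of a finite truncation, and a pair is exposed if and only if it is exposed for some truncation.
\qed

\section{Proof of Theorem \ref{thm-order}} \label{sec-order}

We start with a product formula. It is a form of the classical expression of a resultant as a Hankel determinant, and is also an instance of the factorization formula of Berele and Regev \cite{BereleRegev} for hook Schur functions. We include a direct proof.

\begin{lemma} \label{lem-resultant}
Let $\ba$ and $\be$ have length $n\leq\infty$. Write $P^{\be}_i/P^{\ba}_j=p/q$ with $p,q$ monic and coprime, and suppose that $r=\deg q\geq1$ and $i+r\leq n+1$. Then the minor of $S^{\ba,\be}$ on rows $i,\ldots,i+r-1$ and columns $j-r,\ldots,j-1$ equals
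$$
\prod_{\alpha}\prod_{\varepsilon}(\alpha-\varepsilon),
$$
where $\alpha$ runs over the roots of $q$ and $\varepsilon$ over the roots of $p$, with multiplicity.
\end{lemma}

\pf{}
For a rational function $R$ let $\langle R\rangle$ be the coefficient of $x^{-1}$ in its expansion at infinity. Then $\langle P^{\ba}_l/P^{\ba}_{k+1}\rangle$ is $1$ if $l=k$ and $0$ otherwise, so $S^{\ba,\be}(m,k)=\langle P^{\be}_m/P^{\ba}_{k+1}\rangle$ for $k<n$. For $0\leq s,t<r$, the entry in row $i+s$ and column $j-r+t$ is therefore $\langle pu_sv_t/q\rangle$, where
$$
u_s=P^{\be}_{i+s}/P^{\be}_i\qquad\mbox{and}\qquad v_t=P^{\ba}_j/P^{\ba}_{j-r+t+1}
$$
are monic polynomials of degrees $s$ and $r-1-t$.

The form $(u,v)\mapsto\langle uv/q\rangle$ is well defined on $V={\mathbb R}[x]/(q)$, and the $u_s$ are a basis of $V$. So our submatrix is $AG$, where $A$ is the matrix of multiplication by $p$ in this basis and $G=[\langle u_sv_t/q\rangle]$. As $u_sv_t/q$ has leading term $x^{s-t-1}$, the matrix $G$ is lower triangular with $1$'s on the diagonal. Finally, multiplication by $x$ on $V$ has characteristic polynomial $q$, so $\det A=\prod_\alpha p(\alpha)$.
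\qed

\medskip

Note that $i+r$ is the height of $(i,j)$, so the lemma applies to every exposed pair.

\pf{ (of item \ref{ord1} of Theorem \ref{thm-order})}
By Corollary \ref{cor-S} there is an exposed pair $(i,j)$ with $e_i>a_j$. Choose one with $i+j$ as small as possible, and let $p,q,r$ be as in Lemma \ref{lem-resultant}.

Say that an index $i'\leq i$ of $\be$ {\em survives} if the value $e_{i'}$ occurs more often in $(e_1,\ldots,e_{i'})$ than in $(a_1,\ldots,a_j)$. Likewise, an index $j'\leq j$ of $\ba$ survives if $a_{j'}$ occurs more often in $(a_1,\ldots,a_{j'})$ than in $(e_1,\ldots,e_i)$. The roots of $p$, with multiplicity, are the $e_{i'}$ for which $i'$ survives, and the roots of $q$ are the $a_{j'}$ for which $j'$ survives. Both $i$ and $j$ survive, because $(i,j)$ is exposed.

If $i'$ and $j'$ survive, then $P^{\be}_{i'}/P^{\ba}_{j'}$ has a zero at $e_{i'}$ and a pole at $a_{j'}$, and the height of $(i',j')$ is at most that of $(i,j)$. So $(i',j')$ is exposed, and by minimality $e_{i'}<a_{j'}$ unless $(i',j')=(i,j)$. In the product of Lemma \ref{lem-resultant}, then, one factor is negative and all the others are positive. This gives a negative solid minor of order $r$. Each of the $r-1$ surviving indices $j'<j$ satisfies $a_{j'}>e_i>a_j$, so $r-1\leq d(\ba)$.
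\qed

\pf{ (of item \ref{ord3} of Theorem \ref{thm-order})}
Replacing $x$ by $-x$ in (\ref{def-M}) shows that reversing the rows and columns of $M^{\ba,\bb}_{\be,\bff}$ gives $M^{-\bb,-\ba}_{-\bff,-\be}$, whose sequences are again separated. By Corollary \ref{cor-S} we may therefore assume that $S^{\ba,\be}$ is not totally non-negative. Take $i,j,p,q,r$ as in the previous proof, so that $r\leq d(\ba)+1$.

Keep $\ba$ and $\be$ fixed, and let $(\bb,\bff)$ range over the convex set $\Omega$ on which the four sequences are separated. The minor $\delta$ of $M^{\ba,\bb}_{\be,\bff}$ on rows $i,\ldots,i+r-1$ and columns $j-r,\ldots,j-1$ is continuous on $\Omega$. It is negative at a point $\bb=\bff=\bc$, by Lemma \ref{lem-scale} and the previous proof applied to $\tilde\ba,\tilde\be$. So it is enough to show that $\delta$ never vanishes on $\Omega$.

Suppose that $\delta=0$. Then some non-zero combination $\phi$ of $\Phi^{\be,\bff}_i,\ldots,\Phi^{\be,\bff}_{i+r-1}$ can be written as $\phi_-+\phi_+$, where $\phi_-$ is a combination of the $\Phi^{\ba,\bb}_k$ with $k<j-r$ and $\phi_+$ is a combination of those with $k\geq j$. We have
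$$
\phi=P^{\be}_iP^{\bff}_{n+1-i-r}\,u\qquad\mbox{with $u\neq0$ and $\deg u<r$},
$$
and $P^{\ba}_j$ divides $\phi_+$. The greatest common divisor $g$ of $P^{\be}_i$ and $P^{\ba}_j$ has degree $j-r$. It divides $\phi$ and $\phi_+$, and hence $\phi_-$.

If $j=r$ then $\phi_-=0$. Otherwise $\phi_-=P^{\bb}_{n+1-j+r}\,v$ with $\deg v<j-r$. By separation $g$ is coprime to the first factor, so $g$ divides $v$, and again $\phi_-=0$. Thus $P^{\ba}_j$ divides $\phi$, that is, $q$ divides $pP^{\bff}_{n+1-i-r}\,u$. Since $q$ is coprime to the first two factors, it divides $u$. This contradicts $\deg u<r$.
\qed

\medskip

For item \ref{ord2} we need a way to certify total non-negativity of order $r$. Fekete's criterion (see \cite[Section 3.1]{FallatJohnson}) says that if all solid minors of order at most $r$ of a matrix are positive, then all its minors of order at most $r$ are positive. We use a triangular variant, which also appears in \cite{Mao}. Write $\Delta(m,k,s)$ for the solid minor of order $s$ with top row $m$ and leftmost column $k$.

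\begin{lemma} \label{lem-fekete}
If a lower triangular matrix has $\Delta(m,k,s)>0$ whenever $k\leq m$ and $1\leq s\leq r$, then it is totally non-negative of order $r$.
\end{lemma}

\pf{}
We may assume that the matrix is finite. Replace the zero in each position $(m,k)$ with $k>m$ by $\eta^{(k-m)^2}$, where $\eta>0$ is small. The minors in the hypothesis remain positive.

Consider a solid minor of order $s$ with $k-m=w\geq1$. The term of the determinant indexed by a permutation $\pi$ is $O(\eta^E)$, where $E=\sum_l\max\{w+\pi(l)-l,0\}^2$. We have $\max\{w+z,0\}^2\geq w^2+2wz$, with equality only at $z=0$, so $E>sw^2$ unless $\pi$ is the identity. The identity contributes $\eta^{sw^2}$, so this minor is also positive for small $\eta$. Apply Fekete's criterion and let $\eta\to0$.
\qed

\begin{lemma} \label{lem-extend}
Let $\ba$ be infinite, let $r\geq0$, and suppose that $\theta<a_j$ for $1\leq j\leq r$. Then there is a sequence $\be$ with $e_1=\theta$ such that $S^{\ba,\be}$ is totally non-negative of order $r$.
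\end{lemma}

\pf{}
By row operations, $\Delta(m,k,s)$ is the determinant of the coefficients of $P^{\ba}_k,\ldots,P^{\ba}_{k+s-1}$ in the polynomials $P^{\be}_m,xP^{\be}_m,\ldots,x^{s-1}P^{\be}_m$. It therefore depends on $\be$ only through $e_1,\ldots,e_m$. We choose the terms of $\be$ one at a time so that the hypothesis of Lemma \ref{lem-fekete} holds.

We always have $\Delta(m,m,s)=1$. With $e_1=\theta$, Lemma \ref{lem-resultant} gives $\Delta(1,0,s)=\prod_{j\leq s}(a_j-\theta)>0$ for $s\leq r$. Now let $m\geq2$, $k<m$ and $s\leq r$. Since $P^{\be}_m=(x-e_m)P^{\be}_{m-1}$, the minor $\Delta(m,k,s)$ is a polynomial in $-e_m$ of degree $s$ with leading coefficient $\Delta(m-1,k,s)$, which is positive by induction. There are finitely many such $k$ and $s$, so any sufficiently negative $e_m$ makes all these minors positive.
\qed

\begin{lemma} \label{lem-cancel}
Let $\ba$ and $\be$ be infinite, with $e_1=a_l$ and $a_j\geq a_l$ for all $j<l$. Obtain $\ba^-$ and $\be^-$ by deleting $a_l$ and $e_1$. If $S^{\ba^-,\be^-}$ is totally non-negative of order $r$, then so is $S^{\ba,\be}$.
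\end{lemma}

\pf{}
For $m\geq1$ we have $P^{\be}_m=(x-a_l)P^{\be^-}_{m-1}$. Also $(x-a_l)P^{\ba^-}_{k-1}$ equals $P^{\ba}_k+(a_k-a_l)P^{\ba}_{k-1}$ if $1\leq k<l$, and equals $P^{\ba}_k$ if $k\geq l$. Hence
$$
S^{\ba,\be}=\begin{pmatrix}1&0\\0&S^{\ba^-,\be^-}\end{pmatrix}B
$$
for a non-negative lower bidiagonal matrix $B$.
\qed

\pf{ (of item \ref{ord2} of Theorem \ref{thm-order})}
Choose an index $k$ such that at least $\rho-1$ of $a_1,\ldots,a_{k-1}$ exceed $a_k$, and put $t=k-\rho\geq0$. If $\ba$ is finite, extend it arbitrarily to an infinite sequence. The negative minor that we find will lie in rows and columns at most $k$, so we can truncate again at the end.

Let $e_1\leq\cdots\leq e_t$ be the $t$ smallest of $a_1,\ldots,a_{k-1}$, counted with multiplicity. Delete from $\ba$ the first occurrence of $e_1$, then the first remaining occurrence of $e_2$, and so on. At each stage the deleted term is at most every term that still precedes it. We are left with
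$$
\ba^*=(\alpha_1,\ldots,\alpha_{\rho-1},a_k,a_{k+1},\ldots),
$$
in which each $\alpha_l$ exceeds $a_k$. Choose $\theta$ larger than $a_k$ and smaller than every $\alpha_l$. By Lemma \ref{lem-extend} there is a sequence $\be^*$ with $e^*_1=\theta$ such that $S^{\ba^*,\be^*}$ is totally non-negative of order $\rho-1$. Put $\be=(e_1,\ldots,e_t,e^*_1,e^*_2,\ldots)$. By $t$ applications of Lemma \ref{lem-cancel}, the matrix $S^{\ba,\be}$ is totally non-negative of order $\rho-1$.

On the other hand, in lowest terms
$$
\frac{P^{\be}_{t+1}}{P^{\ba}_k}=\frac{x-\theta}{(x-\alpha_1)\cdots(x-\alpha_{\rho-1})(x-a_k)}.
$$
By Lemma \ref{lem-resultant}, the minor of order $\rho$ on rows $t+1,\ldots,k$ and columns $t,\ldots,k-1$ equals $(a_k-\theta)\prod_l(\alpha_l-\theta)$, which is negative.
\qed

\end{document}
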